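\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{para}%
 {\par\smallskip\refstepcounter{equation}\noindent\textbf{\theequation.}}%
 {\par\smallskip}

\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\As}{(A,\sigma)}
\newcommand{\Bt}{(B,\tau)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Falg}{F_{\mathrm{alg}}}
\newcommand{\Sev}{S^{\mathrm{ev}}}
\newcommand{\Sodd}{S^{\mathrm{odd}}}
\newcommand{\qform}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[A spinor identity and involutions of degree 12]
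{A spinor identity and orthogonal involutions of degree 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Garibaldi and Qu\'eguiner-Mathieu's version of Pfister's theorem for
orthogonal involutions of degree 12 from one identity in a split Clifford
algebra. The proof is by linear algebra and needs neither an open orbit nor
algebraic groups.
\end{abstract}

\maketitle

Pfister showed in \cite{Pf} that a 12-dimensional quadratic form with trivial
discriminant and Clifford invariant is a multiple of a binary form. Garibaldi
and Qu\'eguiner-Mathieu \cite[Th.~3.1]{GQ} found the counterpart for an algebra
with orthogonal involution $\As$ of degree 12: if the same two invariants
vanish, then $A$ contains a skew-symmetric unit $\delta$ with central square,
whose centralizer has discriminant algebra Brauer-equivalent to $A$. In this
note we prove their theorem by writing down $\delta$.

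The proof in \cite{GQ} runs as follows. Igusa's results \cite{Ig} give an open
orbit in a projective half-spin representation and describe its stabilizer.
From the stabilizer one obtains a torus of rank 1, and $\s$ is hyperbolic over
the splitting field of that torus. A criterion from \cite{BST} then supplies
$\delta$; for split $A$, its hypothesis is checked with Pfister's theorem in
dimension 10 and the Arason--Pfister Hauptsatz. Generic splitting shows that
the discriminant algebra has Brauer class $[A]$ or $0$, and in the second case
$\delta$ is replaced by another element. The later refinement in \cite{QT20}
rests on the same open orbit argument.

We keep only the starting point, which is also that of Rost \cite{Ro}: take a
sufficiently general rational half-spinor $v$. Our $\delta$ is the value at $v$
of the moment map, and we show that there is a spinor $w$ such that
\[
\delta(x)\,v = x\,w \qquad\text{for every vector $x$.}
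\]
This identity implies at once that $\delta^2$ is a scalar. It also decides
between $[A]$ and $0$, so $\delta$ never has to be replaced. None of the results
listed in the previous paragraph is used.

Several ingredients are known. Hitchin \cite[\S5.1]{Hi} showed over
$\mathbb{C}$, by means of the open orbit, that this moment map has scalar
square; see also \cite{Ab}. He also proved that a general half-spinor is a sum
of two pure spinors, and \v{C}esnavi\v{c}ius \cite[\S6]{Ce} has done so for
twisted forms over any field. The calculation behind our identity is a Fierz
rearrangement, a standard device in supersymmetry (see, e.g., \cite{BSS}), and
we claim no novelty for it. That the discriminant algebra is a corner of one
factor of the Clifford algebra is due to Qu\'eguiner-Mathieu and Tignol
\cite{QT02}; we include a short proof because we need to know which factor. Our
contribution is the observation that the identity both produces $\delta$ and
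selects that factor.

There are three sections. The first proves the identity, the second locates the
discriminant algebra inside the Clifford algebra, and the third combines the
two.

\subsection*{Global conventions}
All fields have characteristic $\ne2$, and $\Falg$ is an algebraic closure of
the base field $F$. Terminology is that of \cite{KMRT}; in particular, an
algebra with unitary involution may have center $F\times F$. As in \cite{GQ},
``exponent 2'' means exponent dividing 2.

If $\As$ is an algebra with orthogonal involution of degree 12 and trivial
discriminant, its Clifford algebra $C\As$ has two central simple factors $C_+$
and $C_-$, whose Brauer classes differ by $[A]$ \cite[8.10, 9.12]{KMRT}. The
Clifford invariant is therefore trivial exactly when one factor is split and
the other is Brauer-equivalent to $A$.

\section{Half-spinors in dimension 12}

\begin{para}\label{model}
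We recall the usual model for spinors \cite[Chaps.~II, III]{Ch}. Let $(V,q)$ be
a hyperbolic quadratic space of dimension 12 over a field $k$, with polar form
$b$, so that $x^2=q(x)$ and $xy+yx=b(x,y)$ in the Clifford algebra $C(q)$.
Choose a \emph{hyperbolic basis} $e_1,\dots,e_6,f_1,\dots,f_6$, that is, one
with $q(\sum\alpha_ie_i+\sum\beta_if_i)=\sum\alpha_i\beta_i$. Let $U$ be the
span of the $e_i$, and put $S=\Lambda U$, with its basis $e_I$ for
$I\subseteq\{1,\dots,6\}$. Letting $e_i$ act by exterior multiplication and
$f_i$ by contraction gives
\[
C(q)=\End(S),\qquad C_0(q)=\End(\Sev)\times\End(\Sodd).
\]
We call $\Sev$ and $\Sodd$ the \emph{halves} of $S$, and their elements
\emph{half-spinors}.

Let $\omega(s,t)$ be the coefficient of $e_1\wedge\dots\wedge e_6$ in
$\tilde s\wedge t$, where $s\mapsto\tilde s$ reverses the order of products.
Then $\omega(e_I,e_J)$ is $\pm1$ if $I$ and $J$ are complementary and $0$
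otherwise, so $\omega$ is nondegenerate and the halves are orthogonal. It is
alternating because reversal is $-1$ on $\Lambda^6U$, and it satisfies
\[
\omega(xs,t)=\omega(s,xt)\qquad(x\in V;\ s,t\in S).
\]
(For $x=e_i$ this is clear. For $x=f_i$, take $s$ and $t$ with degrees adding up
to 7 and contract the equation $\tilde s\wedge t=0$.) Thus the adjoint of a
product of vectors is the product in reverse order.
\end{para}

For a half-spinor $v$, define $\delta_v\in\End(V)$ by
\begin{equation}\label{delta}
b(\delta_v(x),y)=\omega(xv,yv)=\omega(v,xyv)\qquad(x,y\in V).
\end{equation}
As $\omega$ is alternating, $\delta_v$ is skew-symmetric for $b$.

\begin{prop}\label{key}
For each half-spinor $v$ there is a $w\in S$ such that $\delta_v(x)\,v=x\,w$
for all $x\in V$.
\end{prop}

\begin{proof}
The vector $u=e_1+f_1$ has square 1, so the only candidate is
$w=u\,\delta_v(u)\,v$. With this $w$, the assertion is a list of polynomial
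identities in the coordinates of $x$ and $v$, with integer coefficients that do
not depend on $k$. We may therefore take $k=\mathbb{C}$.

Choose an orthogonal basis $x_1,\dots,x_{12}$ of $V$ with $x_i^2=1$. The
monomials $x_{i_1}\cdots x_{i_p}$ with $i_1<\dots<i_p$ form a basis of
$\End(S)$, orthogonal for the trace form. We say that a linear combination of
monomials with the same $p$ has \emph{length} $p$. The element
$z=x_1\cdots x_{12}$ has square 1 and anticommutes with $V$, so it acts as
$\pm1$ on each half. After changing the sign of $x_1$ if necessary, $zv=v$.

Define $\xi\in C_0(q)$ by $\xi(s)=16\,\omega(v,s)\,v$. Its adjoint is $-\xi$,
while taking adjoints multiplies elements of length $p$ by $(-1)^{p(p-1)/2}$.
So only the lengths 2, 6 and 10 occur in $\xi$. Moreover $z\xi=\xi$, and
multiplication by $z$ exchanges the lengths $p$ and $12-p$. Hence
\[
\xi=\mu+\nu+z\mu,\qquad\text{with $\mu$ of length 2 and $\nu$ of length 6.}
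\]

Let $x,y\in V$. The commutator $[x,y]$ has length 2 and $[\mu,x]$ lies in $V$.
Since $\dim S=64$, we get
\[
32\,b(\delta_v(x),y)=\tr(\xi[x,y])=\tr(\mu[x,y])=\tr([\mu,x]y)
=32\,b([\mu,x],y),
\]
that is,
\begin{equation}\label{comm}
\delta_v(x)=\mu x-x\mu.
\end{equation}

A monomial of even length $p$ anticommutes with the $p$ vectors $x_i$ that occur
in it and commutes with the other $12-p$. The map $m\mapsto\sum_ix_imx_i$
therefore multiplies it by $12-2p$. In particular this map kills $\nu$, and
\[
\sum\nolimits_i x_i\xi x_i=8\mu-8z\mu .
\]
Apply both sides to $xv$. Since $zxv=-xv$, the right side gives $16\,\mu xv$.
The left side gives
\[
16\sum\nolimits_i\omega(v,x_ixv)\,x_iv
=-16\sum\nolimits_i b(\delta_v(x),x_i)\,x_iv=-32\,\delta_v(x)\,v .
\]
So $\mu xv=-2\,\delta_v(x)\,v$. By \eqref{comm},
$x\mu v=-3\,\delta_v(x)\,v$, and we take $w=-\frac13\mu v$.
\end{proof}

\begin{cor}\label{three}
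Let $v$ be a half-spinor.
\begin{enumerate}
\item The endomorphism $\delta_v^2$ is a scalar.
\item If $\delta_v(e_i)=re_i$ and $\delta_v(f_i)=-rf_i$ for some $r\in k^\times$
and all $i$, then $v\in\Sev$.
\item If $v=e_I+e_J$ with $I$ and $J$ complementary, then $\delta_v$ is
invertible. Both halves contain such elements $v$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $w$ as in Proposition \ref{key}.

(1) We have $b(\delta_v(x),\delta_v(x))=\omega(xv,xw)=q(x)\,\omega(v,w)$.
Polarizing and using skew-symmetry gives $\delta_v^2=-\frac12\omega(v,w)$.

(2) Every $e_i$ kills $rv-w$ and every $f_i$ kills $rv+w$. So
$rv-w\in\Lambda^6U$ and $rv+w\in\Lambda^0U$, and their sum $2rv$ is even.

(3) Up to sign and order, $e_iv$ and $f_iv$ are the basis vectors indexed by
the symmetric differences $I\triangle\{i\}$ and $J\triangle\{i\}$. As $i$
varies, these are six distinct pairs of complementary sets. By \eqref{delta},
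$\delta_v$ is diagonal with entries $\pm1$. The parity of $v$ is that of $|I|$,
which is arbitrary.
\end{proof}

\section{Quadratic extensions and their discriminant algebras}

In this section, $\As$ is a central simple $F$-algebra of degree 12 with
orthogonal involution of trivial discriminant.

\begin{para}\label{split}
The Clifford algebra comes with a linear map $c\colon A\to C\As$ and a
canonical involution, both compatible with scalar extension. Over $\Falg$, or
any extension of $F$ over which $\As$ is split and hyperbolic, they have the
following description \cite[\S8]{KMRT}. The involution $\s$ is adjoint to a
space $(V,q)$ as in \ref{model}, and $A=\End(V)=V\ot V$, where $x\ot y$ is the
map $u\mapsto b(y,u)\,x$. Further,
\[
\s(x\ot y)=y\ot x,\qquad C\As=C_0(q),\qquad c(x\ot y)=xy.
\]
The canonical involution reverses products of vectors, so it is adjoint to
$\omega$. In particular, it preserves each factor of $C\As$.
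\end{para}

\begin{para}\label{ext}
Suppose that $\delta\in A$ satisfies $\s(\delta)=-\delta$ and
$\delta^2=d\in F^\times$. Let $B$ be the centralizer of the quadratic \'etale
algebra $K=F[\delta]$, and let $\tau$ be the restriction of $\s$ to $B$. In the
terminology of \cite{GQ}, $\As$ is a \emph{quadratic extension} of $\Bt$.

Fix $r\in\Falg$ with $r^2=d$. The two eigenspaces of $\delta$ in $V$ are totally
isotropic, because $\delta$ is skew-symmetric. So there is a hyperbolic basis
with $\delta(e_i)=re_i$ and $\delta(f_i)=-rf_i$; we call it \emph{adapted} to
$\delta$. Over $\Falg$, the algebra $B$ is the product of the endomorphism
algebras of the two eigenspaces, and $\tau$ exchanges the factors. Thus $B$ is
central simple of degree 6 over $K$ and $\tau$ is unitary. As the centralizer of
$K$, the algebra $B$ is Brauer-equivalent to $A\ot K$, so it has exponent 2.
\end{para}

\begin{para}\label{disc}
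We recall the definition of the discriminant algebra \cite[\S10]{KMRT}. The
$K$-algebra $\lambda^3B$ is compatible with scalar extension, and
$\lambda^3\End(U)=\End(\Lambda^3U)$. It has an involution $\tau^{\wedge3}$
induced by $\tau^{\ot3}$, and an involution $\gamma$ that in the split case is
adjoint to the product $\Lambda^3U\times\Lambda^3U\to\Lambda^6U$. The
\emph{discriminant algebra} $\D\Bt$ is the $F$-algebra of fixed points of
$\gamma\circ\tau^{\wedge3}$, and $\D\Bt\ot K=\lambda^3B$. Extending scalars
along the map $K\to\Falg$ with $\delta\mapsto r$, we get
\[
\D\Bt\ot\Falg=\End(\Lambda^3U),
\]
where $U$ is the $r$-eigenspace of $\delta$.

For $a\in B$, the tensor $a\ot1\ot1+1\ot a\ot1+1\ot1\ot a$ induces an element
$\ell(a)$ of $\lambda^3B$, which in the split case is $a$ acting on $\Lambda^3U$
as a derivation (cf.\ \cite[\S14]{KMRT}). We have
$\tau^{\wedge3}(\ell(a))=\ell(\tau(a))$ by construction, and
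$\gamma(\ell(a))=\Trd_B(a)-\ell(a)$ by the Leibniz rule. Hence $\ell$ maps the
$F$-vector space
\[
\g=\{a\in B\mid\tau(a)=-a,\ \Trd_B(a)=0\}
\]
into $\D\Bt$. Over $\Falg$, restriction to $U$ identifies $\g$ with
$\mathfrak{sl}(U)$, and $\ell$ with the action of $\mathfrak{sl}(U)$ on
$\Lambda^3U$.
\end{para}

\begin{prop}[cf.\ \cite{QT02}]\label{corner}
Construct $S$ from a basis adapted to $\delta$, and let $C'$ be the factor of
$C\As$ that becomes $\End(\Sodd)$ over $\Falg$. Then $\D\Bt$ is
Brauer-equivalent to $C'$.
\end{prop}

\begin{proof}
Over $\Falg$, a skew-symmetric $a\in B$ equals
$\sum a_{ij}(e_i\ot f_j-f_j\ot e_i)$, where $(a_{ij})$ is the matrix of $a|_U$.
Hence
\begin{equation}\label{action}
\tfrac12c(a)=\sum a_{ij}e_if_j-\tfrac12\tr(a|_U),
\end{equation}
and the sum on the right is the derivation of $\Lambda U$ that extends $a|_U$.
In particular, $c(\delta)$ acts on $\Lambda^pU$ as $2r(p-3)$. The component
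$\varepsilon\in C'$ of $1-c(\delta)^2/(16d)$ is therefore an idempotent: it is
the projection of $\Sodd=\Lambda^1U\oplus\Lambda^3U\oplus\Lambda^5U$ onto
$\Lambda^3U$. The $F$-algebra $E=\varepsilon C'\varepsilon$ is Brauer-equivalent
to $C'$, and $E\ot\Falg=\End(\Lambda^3U)$.

The action of $\mathfrak{sl}(U)$ generates $\End(\Lambda^3U)$ as an algebra.
Indeed, the product of the operators $(e_if_j)(e_jf_i)$ over all $i\in I$ and
$j\notin I$ is the projection onto the line spanned by $e_I$, and products of
operators $e_if_j$ with $i\ne j$ carry $e_I$ to each of the other basis vectors
of $\Lambda^3U$, up to sign.

Let $R$ be the $F$-subalgebra of $\D\Bt\times E$ generated by the pairs
$(\ell(a),\frac12\varepsilon c(a)\varepsilon)$ with $a\in\g$. By \ref{disc},
\eqref{action} and the previous paragraph, $R\ot\Falg$ is the diagonal of
$\End(\Lambda^3U)\times\End(\Lambda^3U)$. So both projections of $R$ are
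isomorphisms, and $\D\Bt\cong E$.
\end{proof}

\section{Pfister's theorem for involutions}

\begin{thm}[Garibaldi--Qu\'eguiner-Mathieu]\label{main}
Every central simple $F$-algebra with orthogonal involution $\As$ of degree
$12$ whose discriminant and Clifford invariant are trivial is a quadratic
extension of an algebra with unitary involution $\Bt$, where $B$ has degree $6$
and exponent $2$ and $\D\Bt$ is Brauer-equivalent to $A$.
\end{thm}

\begin{proof}
Label the factors of $C\As$ so that $C_+=\End_F(M)$ for some $F$-vector space
$M$ and $[C_-]=[A]$. On $C_+$, the canonical involution is adjoint to a
nondegenerate bilinear form $\omega_0$ on $M$. Since the trace form of $A$ is
nondegenerate, each $v\in M$ determines an element $\Delta_v\in A$ by
\begin{equation}\label{formula}
\Trd_A(\Delta_v\,a)=\omega_0(v,c(a)v)\qquad(a\in A),
\end{equation}
where $C\As$ acts on $M$ through $C_+$.

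Extend scalars to $\Falg$ and choose any hyperbolic basis of $V$. The simple
$C_0(q)$-module $M\ot\Falg$ can be identified with one of the halves of $S$. On
that half $\omega_0=\kappa\omega$ for some scalar $\kappa\ne0$, because the two
forms have the same adjoint involution. Taking $a=x\ot y$ in \eqref{formula}
gives $b(\Delta_v(x),y)=\kappa\,\omega(v,xyv)$, so
\[
\Delta_v=\kappa\,\delta_v .
\]
Hence $\s(\Delta_v)=-\Delta_v$, and $\Delta_v^2\in F$ by Corollary
\ref{three}(1).

We claim that $\Delta_v$ is invertible for some $v\in M$. By Corollary
\ref{three}(3), the polynomial $\Nrd_A(\Delta_v)$ in the coordinates of $v$ is
nonzero, which proves the claim if $F$ is infinite. If $F$ is finite, then $A$
is split and $\s$, having trivial discriminant, is hyperbolic. The
identifications above can then be made over $F$, and Corollary \ref{three}(3)
gives $v$ directly.

Fix such a $v$ and put $\delta=\Delta_v$. By \ref{ext}, $\As$ is a quadratic
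extension of the centralizer $\Bt$ of $\delta$, which has degree 6 and exponent
2. Now take the hyperbolic basis to be adapted to $\delta$. Corollary
\ref{three}(2) shows that the nonzero vector $v$ lies in $\Sev$. So $C_+$
becomes $\End(\Sev)$ and $C_-$ becomes $\End(\Sodd)$. By Proposition
\ref{corner}, $[\D\Bt]=[C_-]=[A]$.
\end{proof}

Pfister's result follows as it does in \cite{GQ}, now without appeal to his
theorem in dimension 10.

\begin{cor}[Pfister]
A $12$-dimensional quadratic form $q$ over $F$ whose discriminant and Clifford
invariant are trivial can be written as $\qform{1,-d}\ot\psi$, where
$d\in F^\times$ and $\psi$ has dimension $6$ and trivial discriminant.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the involution adjoint to $q$, and let $d=\delta^2$.
If $d$ is a square, then $q$ is hyperbolic and we take $\psi$ hyperbolic.
Otherwise the space of $q$ has dimension 6 over the field $K=F[\delta]$, and
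$\tau$ is adjoint to the hermitian form
\[
h(x,y)=\tfrac12\bigl(b(x,y)+\delta^{-1}b(x,\delta y)\bigr),
\]
which satisfies $h(x,x)=q(x)$. Diagonalizing $h$ gives
$q\cong\qform{1,-d}\ot\psi$ with $\psi=\qform{\alpha_1,\dots,\alpha_6}$. The
split algebra $\D\Bt$ is Brauer-equivalent to the quaternion algebra
$(d,\disc\psi)$ by \cite[10.33, 10.35]{KMRT}, so $\disc\psi$ is a norm from $K$.
Multiplying $\alpha_1$ by this norm makes $\disc\psi$ trivial and leaves the
isometry class of $\qform{1,-d}\ot\psi$ unchanged.
\end{proof}

\begin{rmk}
The construction is explicit. The function $v\mapsto\Delta_v^2$ is a quartic
form on $M$, and every $v$ at which it does not vanish yields, by the linear
system \eqref{formula}, a quadratic extension as in Theorem \ref{main}. An
arbitrary skew-symmetric unit with central square would not do: its
discriminant algebra can be split when $A$ is not. That is the case treated
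separately at the end of the proof of \cite[Th.~3.1]{GQ}, and Corollary
\ref{three}(2) shows that it never arises for $\Delta_v$.
\end{rmk}

\end{document}
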